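# Preparation of Native Graph States with Fewer Two-Qubit Gates than Edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graph states that follow the connectivity of a quantum computer are both a computational resource and a hardware benchmark. The optimal compiler of Brandhofer, Polian, Barz and Bhatti prepares them with one CNOT gate per edge, which amounts to about $2n$ gates for an $n$-qubit two-dimensional cluster state. We show that $3n/2$ nearest-neighbor gates suffice if an iSWAP-type gate is also available. We prove that the constant $3/2$ is optimal, even with arbitrary two-qubit operations, ancillas, measurements and feedforward, and at any fidelity above $1/2$. At the usual two-qubit depth of four, our circuits use fewer than $7n/4$ gates and no additional Hadamard gates. For Clifford circuits of depth $d\ge4$ on large lattices, the optimal count is $3n/2+\Theta(n/d)$. We also determine the exact optimum for every native graph state on the heavy-hexagon lattice, where no protocol can use fewer gates than edges.

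## I. Introduction

Graph states supply the entanglement for one-way quantum computing, with the two-dimensional cluster state as the standard universal resource [1,2]. Of particular practical interest are *native* graph states, whose edges are couplers of the device. They have been used to certify entanglement across heavy-hexagon processors [3] and large square-lattice processors [4].

Two-qubit gates are a leading source of error in these experiments. Brandhofer, Polian, Barz and Bhatti [5] compile native graph states with a solver that jointly chooses gate directions, gate order, timing and Hadamard cancellations. Their circuits are optimal among those with one CNOT gate for each edge. The number of two-qubit gates is therefore fixed in advance. For an $L\times M$ cluster state with $n=LM$ qubits it is $2n-L-M$, and the two-qubit depth is at least four when $L,M\ge3$.

Here we remove this restriction and optimize the number of two-qubit gates itself. We obtain:

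- a nearest-neighbor circuit for the cluster state with $\lfloor(3n-L-M-1)/2\rfloor$ gates (Theorem 1);
- circuits of any depth $d\ge4$ with fewer than $3n/2+n/(2d-4)$ gates (Theorem 2);
- a lower bound of $3n/2-L-M$ for all nearest-neighbor protocols (Theorem 3);
- a proof that one gate per edge is necessary on heavy-hexagon devices, and on square-lattice devices that offer only CNOT gates (Theorem 4);
- a lower bound for Clifford circuits showing that an overhead of order $n/d$ is unavoidable (Theorem 5).

Earlier work reduces gate counts through local complementation [6], structural graph theory [7,8] and heuristic or learned search [9], mostly without a connectivity constraint. In particular, a single four-cycle is known to need only three gates [7,9]. The lower bound of Kumabe, Mori and Yoshimura [7] holds for Clifford protocols with any connectivity, but gives only $n+O(\sqrt n)$ for cluster states. Maslov [10] studies the worst-case depth of Clifford circuits and states on the square lattice. Tanamoto *et al.* [11] generate cluster states with iSWAP gates in place of CZ gates. To our knowledge, the optimal leading constant for nearest-neighbor preparation and its dependence on depth have not been determined before.

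Several of our ingredients have precedents. Merging two Ising gates into one iSWAP-type gate is familiar from dual-unitary circuits [12], which have been connected to measurement-based computing [13]. Related rewritings relax the hardware requirements of surface codes [14]. Our lower bounds start from the min-cut bound for tensor networks [15]. In recent depth bounds for syndrome extraction, Chu [16] also adds Schmidt-rank bounds over several cuts and exploits the weaker effect of first- and last-layer gates.

## II. Near-Term Quantum Computers

A device is described by its topology graph, whose vertices are qubits and whose edges are couplers. We consider finite parts of two lattices. The first is the square lattice, whose unit squares we call *plaquettes*. The second is the heavy-hexagon lattice of the device used in Ref. [5]. It is a honeycomb lattice with an additional *bridge* qubit in the middle of every edge.

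Our circuits use Hadamard gates $H$, CNOT gates and the gate

$$\mathrm{DCNOT}_{ab}=\mathrm{CNOT}_{a\to b}\,\mathrm{CNOT}_{b\to a}.$$

This is the product of one CNOT and one SWAP, so it equals a single iSWAP up to single-qubit gates [17]. Tunable couplers can implement both CZ and iSWAP directly [18]. Unless stated otherwise, gate counts and depths refer to two-qubit gates.

For the lower bounds we allow much more. A *protocol* starts from a product state of all device qubits. It applies arbitrary single-qubit operations, including measurement and reset, and arbitrary two-qubit operations on couplers. It may adapt to earlier outcomes, postselect and discard ancillas. Its *cost* $m$ is the largest number of two-qubit operations in any run.

A protocol is *successful* if its output, on the prescribed qubits, has fidelity greater than $1/2$ with the target. For connected graphs, this is the usual threshold for witnessing genuine multipartite entanglement [19].

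## III. Graph States

Let $\mathcal G=(V,E)$ be a subgraph of the topology graph with $n$ vertices, none of them isolated. Its graph state and stabilizer generators are

$$|\mathcal G\rangle=\prod_{uv\in E}\mathrm{CZ}_{uv}\,|+\rangle^{\otimes n},\qquad K_v=X_v\prod_{u:\,uv\in E}Z_u .$$

For $A\subseteq V$, let $r(A)$ be the rank over $\mathbb F_2$ of the adjacency matrix between $A$ and $V\setminus A$. Across this bipartition, $|\mathcal G\rangle$ has $2^{r(A)}$ equal nonzero Schmidt coefficients [2]. Hence a unit vector $\psi$ of Schmidt rank $R$ satisfies

$$|\langle\mathcal G|\psi\rangle|^2\le R\,2^{-r(A)}. \tag{1}$$

If the edges leaving $A$ form a matching, $r(A)$ equals their number.

We write $|C\rangle$ for the cluster state with $L\ge2$ rows and $M\ge2$ columns. Rows are numbered from the top. Each statement about rows has a counterpart for columns, with $L$ and $M$ exchanged.

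**Lemma 1.**

(a) If $A$ contains row $1$ and is disjoint from row $L$, then $r(A)\ge M$.

(b) Let $1<t<L$ and let $T$ be a unitary on row $t$. In $T|C\rangle$, row $t$ is maximally mixed. Moreover, the Schmidt rank is at least $2^M$ across every bipartition that separates the rows above $t$ from the rows below $t$.

*Proof.* Let $z_t\in\{0,1\}^M$ label the basis states of row $t$. The amplitudes of $|C\rangle$ are proportional to

$$\prod_{t=1}^{L}D(z_t)\prod_{t=1}^{L-1}(-1)^{z_t\cdot z_{t+1}},$$

where the sign $D(z_t)$ comes from the horizontal edges.

(a) Project every qubit of rows $2,\dots,L-1$ onto $|+\rangle$. This cannot increase the Schmidt rank across $A$. With $D$ read as a diagonal matrix, the remaining coefficient matrix between rows $1$ and $L$ is proportional to $DH^{\otimes M}D\cdots H^{\otimes M}D$. It has rank $2^M$.

(b) We can write

$$T|C\rangle\propto\sum_z D(z)\,|\alpha_z\rangle\otimes T|z\rangle\otimes|\beta_z\rangle .$$

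Here $|\alpha_z\rangle$ is the graph state of the upper rows with $Z^z$ applied to row $t-1$, and $|\beta_z\rangle$ is defined likewise for the lower rows. Both families are orthonormal, so row $t$ is maximally mixed. However row $t$ is split, the coefficient matrix is block diagonal with $2^M$ nonzero blocks. ∎

## IV. Compilation for Graph State Preparation

The method builds a plaquette with three gates whenever two adjacent corners are still unused. We then order the plaquettes so that this condition holds throughout the circuit.

### A. The Plaquette Step

Define the two-qubit gate

$$Q=\mathrm{CZ}\,(H\otimes H)\,\mathrm{CZ}\,(H\otimes H).$$

It is symmetric in its two qubits and satisfies

$$H_b\,\mathrm{CZ}_{ab}\,H_b=\mathrm{CNOT}_{a\to b},\qquad H_b\,Q_{ab}\,H_b=\mathrm{DCNOT}_{ab}. \tag{2}$$

**Lemma 2.** Let $a,b,b',a'$ be the corners of a plaquette in cyclic order, and let $a'$ and $b'$ be in the state $|+\rangle$. Then $Q_{a'b'}\mathrm{CZ}_{aa'}\mathrm{CZ}_{bb'}$ has the same effect as the four CZ gates of the plaquette.

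*Proof.* By linearity, let $a,b$ be in a basis state $|xy\rangle$. The gates $\mathrm{CZ}_{aa'}\mathrm{CZ}_{bb'}$ put $a',b'$ into the state $(H\otimes H)|xy\rangle$. The other two CZ gates turn this into

$$(-1)^{xy}\,\mathrm{CZ}(H\otimes H)|xy\rangle=\mathrm{CZ}(H\otimes H)\mathrm{CZ}|xy\rangle=Q\,(H\otimes H)|xy\rangle.\qquad∎$$

### B. Minimizing the Gate Count

**Theorem 1.** Let $\mathcal G$ be a subgraph of the square lattice that contains $p$ edge-disjoint plaquettes. Then $|\mathcal G\rangle$ can be prepared from $|0\rangle^{\otimes n}$ with $n$ Hadamard gates, $|E|-2p$ CNOT gates and $p$ DCNOT gates. All two-qubit gates act on edges of $\mathcal G$. In particular, $|C\rangle$ can be prepared with

$$m_0=\left\lfloor\frac{3n-L-M-1}{2}\right\rfloor$$

two-qubit gates.

*Proof.* Start from $|+\rangle^{\otimes n}$ and process the $p$ plaquettes from top to bottom. The lower corners of a plaquette are unused when it is reached. Indeed, higher plaquettes do not extend to their row, and two plaquettes at the same height that share a corner also share an edge. Lemma 2 therefore applies each time. Finish with one CZ gate for every remaining edge.

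Now color the vertices black and white so that neighbors differ, and conjugate all gates by $H$ on the white qubits. By Eq. (2), the gates become CNOT and DCNOT gates. Each black qubit needs one initial Hadamard gate. Each white qubit starts in $|0\rangle$ and needs one final Hadamard gate.

For the cluster state, call the plaquette with upper left corner $(t,s)$ *dark* if $t+s$ is even. The $\lceil(L-1)(M-1)/2\rceil$ dark plaquettes are edge-disjoint. Subtracting their number from $|E|=2n-L-M$ gives $m_0$. ∎

The saving costs no extra Hadamard gates. In the model of Ref. [5], each qubit starts with an odd number of them and they cancel in pairs, so at least $n$ remain.

For an irregular graph, such as a lattice with defective couplers, a largest family of edge-disjoint plaquettes can be found in polynomial time. It is a maximum independent set in the bipartite graph that joins plaquettes sharing an edge.

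### C. Deriving a Circuit of Prescribed Depth

The circuit above grows row by row. To limit its depth, we grow several strips in parallel and then join them.

**Theorem 2.** For every $d\ge4$, the state $|C\rangle$ can be prepared in depth at most $d$ with $n$ Hadamard gates and at most

$$m_0+\left(\left\lceil\frac{L}{d-2}\right\rceil-1\right)\left\lfloor\frac M2\right\rfloor<\frac{3n}{2}+\frac{n}{2d-4}$$

nearest-neighbor CNOT and DCNOT gates.

*Proof.* Put $k=d-2$ and divide the rows into $\lceil L/k\rceil$ strips of at most $k$ consecutive rows. In each strip, choose a seed row with at most $\lfloor k/2\rfloor$ rows of the strip above it and at most $\lfloor(k-1)/2\rfloor$ below it.

An unused row is attached to its neighbor in two layers. The first applies CZ to all $M$ vertical edges between the two rows. The second applies $Q$ to the new row's edge of each dark plaquette between them. By Lemma 2, this creates these plaquettes and all the vertical edges.

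Attach the $j$th row above the seed in layers $2j-1$ and $2j$. Attach the $j$th row below it in layers $2j$ and $2j+1$. No qubit is used twice in a layer, and all strips are finished by layer $k$.

Layer $k+1$ applies CZ to the vertical edges between strips. The horizontal edges of a row alternate between dark plaquettes above and below it. In a strip with at least two rows, the missing horizontal edges therefore form a matching, which is applied in layer $k+2$. A strip with one row receives its horizontal edges in layers $1$ and $k+2$.

One gate is saved for every dark plaquette, except for at most $\lfloor M/2\rfloor$ at each boundary between strips. The conversion to CNOT and DCNOT gates is as in Theorem 1. ∎

Thus depth four requires fewer than $7n/4$ gates, and depth $\min(L,M)+2$ suffices to reach $m_0$.

## V. Evaluation

We evaluate the method by comparing it with lower bounds. Table I illustrates the comparison for a 120-qubit patch.

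| Circuit | Depth (at most) | Two-qubit gates | Of which DCNOT |
|---|---|---|---|
| One CNOT per edge [5] | 4 | 218 | 0 |
| Strips of two rows | 4 | 188 | 30 |
| Strips of five rows | 7 | 174 | 44 |
| One strip | 12 | 168 | 50 |
| Lower bound (Theorem 3) | any | 158 | – |

*Table I. Gate counts for the $10\times12$ cluster state, obtained by counting plaquettes in the construction of Theorem 2.*

Consider any successful protocol. Expand all operations into Kraus operators and measure the discarded ancillas. The output is then a mixture of pure states, one for each branch. Some branch has fidelity above $1/2$, and we fix it.

We view this branch as a tensor network whose nodes are its two-qubit operators, which we call gates. Initial states, single-qubit operators and ancilla projections are absorbed into the nodes. A *wire* is the segment of a qubit between two consecutive gates, and it has one *end* at each of them. Inputs and outputs do not count as wires.

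By Eq. (1), every qubit of $V$ takes part in a gate. A qubit with $k\ge1$ gates has $k-1$ wires, so the total number of wires satisfies

$$W\le 2m-n. \tag{3}$$

For a set $S$ of gates, let $\partial S$ be the set of wires with exactly one end in $S$. Let $V(S)$ be the set of vertices whose last gate lies in $S$. Summing over the indices of $\partial S$ writes the output as a sum of $2^{|\partial S|}$ vectors that are products across $V(S)$. Equation (1) then gives

$$|\partial S|\ge r(V(S)). \tag{4}$$

### A. Gate Count of Cluster States

**Theorem 3.** Every successful protocol for $|C\rangle$ on the square lattice has cost

$$m\ge\frac{3n}{2}-L-M.$$

*Proof.* Extend the rows of the patch across the whole device. Among the ends of wires in row $t$, let $u_t$ count those at gates shared with row $t-1$. Let $\ell_t$ count those at gates shared with row $t+1$.

For $1<t<L$, let $S$ consist of all gates that touch a row above $t$. Every wire of $\partial S$ lies in row $t$ and has an end counted by $u_t$. The set $V(S)$ contains row $1$ and is disjoint from row $L$. Equation (4) and Lemma 1(a) give $u_t\ge M$. By symmetry, $\ell_t\ge M$.

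Vertical gates therefore carry at least $2M(L-2)$ wire ends. Likewise, horizontal gates carry at least $2L(M-2)$. Hence

$$W\ge 2n-2L-2M, \tag{5}$$

and Eq. (3) completes the proof. ∎

The circuit of Theorem 1 is thus within $(L+M)/2$ gates of the optimum over all protocols.

### B. Gate Count on CNOT-Only and Heavy-Hexagon Devices

The saving depends on both the gate set and the topology.

**Theorem 4.** Consider a successful protocol of cost $m$ for a native graph state.

(a) On the square lattice, if at most $m'$ two-qubit operations in each run are not CNOT gates, then $m+m'\ge|E|$.

(b) On the heavy-hexagon lattice, $m\ge|E|$ for arbitrary two-qubit operations.

*Proof.* (a) Cut the device between two adjacent rows or columns. The $c$ edges of $\mathcal G$ across the cut form a matching, so the cut has rank $c$. A CNOT across the cut multiplies the Schmidt rank by at most two, and any other gate multiplies it by at most four. By Eq. (1), the gates across the cut number at least $c$ when those other than CNOT are counted twice. Every coupler crosses exactly one such cut, so summing over the cuts proves the claim.

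(b) Call a honeycomb edge *full* if both of its halves belong to $E$. If there are $f$ full edges and $b$ bridge qubits in $V$, then $|E|=b+f$.

Consider the perpendicular bisector of a honeycomb edge. This line crosses only parallel, pairwise disjoint honeycomb edges, and it does so at their bridge qubits. Every bridge qubit lies on exactly one such line.

Each gate acts on one bridge qubit and one honeycomb vertex. Let $S$ contain the gates whose honeycomb vertex lies on a chosen side of the line. Then $\partial S$ consists of wires of bridge qubits on the line. Whichever of these bridge qubits belong to $V(S)$, the edges leaving $V(S)$ form a matching that contains one half of every full edge on the line. By Eq. (4), these bridge qubits have at least as many wires as there are full edges on the line.

Summing over the lines, the bridge qubits have at least $f$ wires. At least $b$ bridge qubits are used, and each has one more gate than it has wires. Therefore $m\ge b+f$. ∎

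The circuits of Theorem 1 attain equality in (a), so none of their DCNOT gates can be traded for a CNOT without raising the total count. Part (b) shows that the count $|E|$ assumed in Ref. [5] is exactly optimal on the device used there.

### C. Gate Count at Fixed Depth

**Theorem 5.** There is an absolute constant $c$ with the following property. Every nearest-neighbor unitary Clifford circuit on the $n$ qubits of the patch that prepares $|C\rangle$ from $|0\rangle^{\otimes n}$ in depth $d$ has

$$m\ge\frac{3n}{2}+\frac{n}{24(d-1)}-c\,(L+M).$$

In a shallow circuit, many wires are present at the same time. We show that terminating them forces a proportional excess over the bound of Theorem 3.

*Proof.* If $\min(L,M)<6$, then $n=O(L+M)$ and the claim follows from Theorem 3. Assume $L,M\ge6$, and absorb single-qubit gates into two-qubit gates. We write $x\lesssim y$ for $x\le y+O(L+M)$, with a constant independent of $d$.

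We use four terms:

- A gate is *balanced* if it has equally many wire ends on its two qubits.
- A gate is *final* if it is the last gate on both of its qubits.
- A wire is *feeding* if it enters a final gate.
- A wire is *straight* if its two gates are both horizontal or both vertical, and the later one is not the last gate on that qubit.

The gates between rows $t$ and $t+1$ form *gap* $t$. They carry $N_t=\ell_t+u_{t+1}$ wire ends. Put $\omega_t=N_t-2M$ for $2\le t\le L-2$, and $\omega_t=N_t$ otherwise. These numbers are nonnegative by the proof of Theorem 3. Let $\Omega$ be their sum plus the corresponding sum for columns. Since $W=2m-n$ here,

$$\Omega=4m-6n+6(L+M). \tag{6}$$

*Step 1: The number of unbalanced gates is $\lesssim\Omega$.*

Let $2\le t\le L-2$. For a gate $g$ of gap $t$, let $e^-_g$ and $e^+_g$ count its wire ends in rows $t$ and $t+1$. Let $S$ consist of all gates within rows $1,\dots,t$ and any subset of the gap. Then $V(S)$ contains row $1$ and avoids row $L$, so

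$$M\le|\partial S|\le\sum_{g\notin S}e_g^-+\sum_{g\in S}e_g^+, \tag{7}$$

where the sums run over the gap. Choosing the cheaper side for every gate gives $\sum_g\min(e_g^-,e_g^+)\ge M$. As $\sum_g(e_g^-+e_g^+)=2M+\omega_t$, we obtain

$$\sum_g|e_g^--e_g^+|\le\omega_t,\qquad\sum_g\max(e_g^-,e_g^+)\le M+\omega_t. \tag{8}$$

An unbalanced gate is the first or last gate on one of its qubits, so the outermost gaps contain only $O(L+M)$ of them. Summing the first inequality over the other gaps, in both directions, proves the claim.

*Step 2: The number of straight wires is $\lesssim2\Omega$.*

Fix $3\le t\le L-2$. Let $S_\uparrow$ contain the gates that touch a row above $t$ and are not the last gate of a qubit in row $t$. Define $S_\downarrow$ likewise for the rows below $t$. Then $V(S_\uparrow)$ consists of rows $1,\dots,t-2$ and a subset of row $t-1$, and symmetrically for $V(S_\downarrow)$.

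A straight wire between two vertical gates in row $t$ has both ends in $S_\uparrow\cup S_\downarrow$. Suppose $j$ such wires join the two sets and $j'$ have both ends in the same set. Each wire of the second kind is counted twice on the right of Eq. (7) without being cut. Equations (7) and (8), applied to $S_\uparrow$ and to the complement of $S_\downarrow$, therefore give

$$|\partial S_\uparrow|+|\partial S_\downarrow|\le2M+\omega_{t-1}+\omega_t-2j'. \tag{9}$$

We next show that

$$|\partial S_\uparrow|+|\partial S_\downarrow|\ge2M+j, \tag{10}$$

using the symplectic description of stabilizer entanglement [20].

Identify Pauli operators up to phase with binary vectors, and write $\langle\cdot,\cdot\rangle$ for the commutation form. Propagating an element $K$ of the stabilizer group $\mathcal K$ backward through the circuit puts a Pauli label on every wire. Let $\lambda_SK$ be the labels on $\partial S$; they depend linearly on $K$. Every gate preserves the commutation form, and all labels at the circuit inputs are $I$ or $Z$. Summing over the gates of $S$, internal wires cancel and we get

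$$\langle\lambda_SK,\lambda_SK'\rangle=\langle K|_{V(S)},K'|_{V(S)}\rangle. \tag{11}$$

Since stabilizers commute, $V(S)$ may be replaced by its complement. In the basis $\{K_v\}$, the form on the right is the adjacency matrix of the edges leaving $V(S)$. It has rank $2r(V(S))$.

Write $\lambda_\uparrow$ and $\lambda_\downarrow$ for the maps of our two sets. Let $\rho$ be the dimension of the radical of $\lambda_\downarrow\mathcal K$, that is, of its subspace orthogonal to all of $\lambda_\downarrow\mathcal K$. By Eq. (11) and Lemma 1(a), $\dim\lambda_\downarrow\mathcal K\ge2M+\rho$. The radical lies in the symplectic complement, so $\rho\le2|\partial S_\downarrow|-2M-\rho$. Thus $\rho\le|\partial S_\downarrow|-M$.

For $v$ in row $t-1$, let $v^\uparrow$ and $v^\downarrow$ be its vertical neighbors, and put

$$\widetilde K_v=K_v\prod_w K_{w^\uparrow},$$

where $w$ runs over the horizontal neighbors of $v$. On rows $t-1,\dots,L$, this stabilizer acts as $X_vZ_{v^\downarrow}$. The span $\mathcal U$ of these $M$ independent stabilizers has three properties.

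1. It acts trivially on $V(S_\downarrow)$, so $\lambda_\downarrow\mathcal U$ lies in the radical. The kernel $\mathcal U_0$ of $\lambda_\downarrow$ on $\mathcal U$ therefore has dimension at least $2M-|\partial S_\downarrow|$.
2. The form vanishes on $\lambda_\uparrow\mathcal U$, because the $\widetilde K_v$ have disjoint supports outside $V(S_\uparrow)$.
3. The map $\lambda_\uparrow$ is injective on $\mathcal U$. Take $K'=K_{v^\downarrow}$ if $v\in V(S_\uparrow)$, and $K'=K_{v^\uparrow}$ otherwise. On the side of the bipartition containing $v$, it acts as $Z_v$. Equation (11) gives $\langle\lambda_\uparrow\widetilde K_w,\lambda_\uparrow K'\rangle=\delta_{vw}$ for all $w$ in row $t-1$.

So $\lambda_\uparrow\mathcal U_0$ contains at least $2M-|\partial S_\downarrow|$ independent commuting Pauli operators. They are trivial on the $j$ wires shared with $\partial S_\downarrow$, and hence act on at most $|\partial S_\uparrow|-j$ qubits. This proves Eq. (10).

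Equations (9) and (10) give $j+j'\le\omega_{t-1}+\omega_t$. In each of the four remaining rows, the number of such wires is at most $(N_{t-1}+N_t)/2\le\omega_{t-1}+\omega_t+2M$. Summing over rows, and over columns for wires between horizontal gates, proves the claim.

*Step 3: The number of feeding wires is $\lesssim11\Omega$.*

Fix $1<t<L$ and consider the nonfinal horizontal gates of row $t$. Call a wire between two of them a *link* if it is not straight. A link enters the last gate of its qubit, and a nonfinal gate is last on at most one qubit. Each gate thus has at most one incoming link, and the links arrange these gates into rooted trees. A gate other than a root has exactly one outgoing wire. Each tree therefore has at most two outgoing wires other than links, and so at most two feeding wires.

Call a tree *clean* if its gates are balanced and touch no straight wire. In a clean tree, every gate other than the root has one incoming and one outgoing wire. The root, and hence the whole tree, has $(2,2)$, $(1,1)$ or $(0,2)$ incoming and outgoing wires. Each external wire either feeds a horizontal final gate or is attached to a vertical gate. If a clean tree has $f\ge1$ wires of the first kind and $x$ of the second, then

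$$(x,f)\in\{(3,1),\ (1,1),\ (2,2),\ (0,2)\}.$$

Delete the horizontal final gates of row $t$. The remaining circuit prepares $T|C\rangle$ for a unitary $T$ on that row. A tree with $(x,f)=(0,2)$ would leave its qubits in a pure state, which Lemma 1(b) excludes. A tree with $(x,f)=(2,2)$ is now followed by no other gate. Delete these trees as well, which only changes $T$.

Form two sets of the remaining gates. The set $S$ contains those touching a row above $t$, and $S'$ contains those touching no row below $t$. Then, for both sets, move each clean tree with $f=1$ to the side that holds the majority of its $x$ neighboring wire ends. Both cuts still separate the outputs above row $t$ from those below it. Lemma 1(b) gives

$$|\partial S|+|\partial S'|\ge2M.$$

Without the deletions and moves, this sum is bounded by $u_t+\ell_t$. They lower that bound as follows:

- A wire from a vertical gate directly into a deleted final gate saves one.
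- A clean tree with $(x,f)=(2,2)$ saves two.
- A clean tree with $f=1$ contributes at most $2\lfloor x/2\rfloor=x-1$ in place of $x$, and so saves at least one.

Hence at most $u_t+\ell_t-2M$ wires feed horizontal final gates of row $t$ from vertical gates or clean trees. These bounds and their counterparts for columns sum to at most $\Omega$.

By Steps 1 and 2, the number of trees that are not clean is $\lesssim\Omega+2\cdot2\Omega=5\Omega$. Each has at most two feeding wires. The boundary qubits have $O(L+M)$ feeding wires. The total is therefore $\lesssim11\Omega$.

*Step 4: Counting wires in time.*

Let $a_\tau$ be the number of wires present between layers $\tau$ and $\tau+1$. It equals the sum, over all later gates, of the number of incoming wires minus the number of outgoing wires. For a final gate, this difference is its number of feeding wires. For a nonfinal gate, it is at most one, and it is at most zero if the gate is balanced. Steps 1 and 3 give $a_\tau\lesssim12\Omega$.

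Every wire is counted by some $a_\tau$ with $1\le\tau\le d-1$. With Eq. (5),

$$2n-2L-2M\le W\le(d-1)\bigl(12\,\Omega+O(L+M)\bigr).$$

Thus $\Omega\ge n/(6(d-1))-O(L+M)$, and Eq. (6) gives the theorem. ∎

Theorems 2 and 5 show that the optimal count for these Clifford circuits is $3n/2+\Theta(n/d)$ whenever $4\le d\le\varepsilon\min(L,M)$, for an absolute constant $\varepsilon>0$. A circuit of depth three has at most $3n/2$ gates, so Theorem 5 also shows that depth four is the minimum for such circuits on large patches.

## VI. Conclusion

We have determined the number of nearest-neighbor two-qubit gates needed for the two-dimensional cluster state, up to a boundary term. It is $3n/2-\Theta(L+M)$, asymptotically a quarter below the count of any circuit in the model of Ref. [5]. Half of this saving is available at depth four, and the remaining excess falls in inverse proportion to the depth. On heavy-hexagon devices, the optimum for every native graph state is exactly its number of edges.

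These results concern gate counts and depths, and we report no experiments. The gain in fidelity will depend on the quality of a device's iSWAP gates and on its idling errors. A natural next step is to add the plaquette step to a calibration-aware model such as that of Ref. [5].

The exact boundary term and the coefficient of $n/d$ remain open, as does the extension of Theorem 5 to non-Clifford gates. With all-to-all connectivity, the SWAP in each DCNOT gate is a relabeling, so $m_0$ CNOT gates suffice. We do not know whether long-range gates can reduce the constant below $3/2$.

## References

[1] R. Raussendorf and H. J. Briegel, Phys. Rev. Lett. **86**, 5188 (2001).

[2] M. Hein, J. Eisert, and H. J. Briegel, Phys. Rev. A **69**, 062311 (2004).

[3] G. J. Mooney, G. A. L. White, C. D. Hill, and L. C. L. Hollenberg, Adv. Quantum Technol. **4**, 2100061 (2021).

[4] T. Jiang *et al.*, arXiv:2505.01978.

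[5] S. Brandhofer, I. Polian, S. Barz, and D. Bhatti, *Hardware-efficient preparation of graph states on near-term quantum computers*, arXiv:2409.10807.

[6] A. Cabello, L. E. Danielsen, A. J. López-Tarrida, and J. R. Portillo, Phys. Rev. A **83**, 042314 (2011).

[7] S. Kumabe, R. Mori, and Y. Yoshimura, *Complexity of graph-state preparation by Clifford circuits*, arXiv:2402.05874.

[8] J. Davies and A. Jena, *Preparing graph states forbidding a vertex-minor*, arXiv:2504.00291.

[9] M. Doherty *et al.*, *Fast stabilizer state preparation via AI-optimized graph decimation*, arXiv:2603.17743.

[10] D. Maslov, *Shallow Clifford circuits on square lattices*, arXiv:2611.19671.

[11] T. Tanamoto, Y.-x. Liu, X. Hu, and F. Nori, *Efficient quantum circuits for one-way quantum computing*, arXiv:0804.2290.

[12] B. Bertini, P. Kos, and T. Prosen, Phys. Rev. Lett. **123**, 210601 (2019).

[13] D. T. Stephen, W. W. Ho, T.-C. Wei, R. Raussendorf, and R. Verresen, arXiv:2209.06191.

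[14] M. McEwen, D. Bacon, and C. Gidney, Quantum **7**, 1172 (2023).

[15] S. X. Cui, M. H. Freedman, O. Sattath, R. Stong, and G. Minton, J. Math. Phys. **57**, 062206 (2016).

[16] C.-T. Chu, *The intrinsic cost of quantum syndrome extraction*, arXiv:2609.39705.

[17] N. Schuch and J. Siewert, Phys. Rev. A **67**, 032301 (2003).

[18] Y. Sung *et al.*, Phys. Rev. X **11**, 021058 (2021).

[19] G. Tóth and O. Gühne, Phys. Rev. Lett. **94**, 060501 (2005).

[20] D. Fattal, T. S. Cubitt, Y. Yamamoto, S. Bravyi, and I. L. Chuang, *Entanglement in the stabilizer formalism*, arXiv:quant-ph/0406168.
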